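\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{The Ariki--Koike algebras and finite Kleshchev multipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simple modules of the Ariki--Koike algebras at a primitive $e$-th root of unity are indexed by Kleshchev $m$-multipartitions, and their blocks by residues. For $e=2$, Chern, Li, Stanton, Xue and Yee evaluated the generating function of these multipartitions by $q$-series methods, keeping track of the residues when $m=2$. Chern recently refined the case $e=m=2$ by bounding the last component. We solve this bounded problem for every $e$, every $m$ and every multicharge. We record all the residues and also the length of the first row of the first component. The generating function is evaluated both as a manifestly positive multisum of $q$-binomial coefficients and as a terminating multiple basic hypergeometric series. The identities of Chern, Li, Stanton, Xue and Yee and the product formula of Ariki and Mathas are limiting cases.
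\end{abstract}

\maketitle

\section{Introduction}

Identities of Rogers--Ramanujan type are often limits of polynomial identities. The first example is due to Schur \cite{Schur}, who proved the Rogers--Ramanujan identities by bounding the largest part of the partitions involved. Such a finite form says more than its limit, since it gives the distribution of the largest part. This paper establishes finite forms for the partitions that arise from the Ariki--Koike algebras.

The Ariki--Koike algebra $\mathcal{H}_{\mathbb{C},v;Q_1,\ldots,Q_m}\big(G(m,1,n)\big)$ of \cite{AK,BM} is a deformation of the group algebra of $G(m,1,n)$. Throughout, $m\ge1$, the parameter $v$ is a primitive $e$-th root of unity with $e\ge2$, and $Q_k=v^{t_k}$. Rescaling all the $Q_k$ by one factor does not change the algebra, so we normalize the multicharge by
\[
0\le t_1,\ldots,t_{m-1}\le e-1,\qquad t_m=0 .
\]
The $t_k$ may come in any order. Let $\nu$ be the partition whose column lengths are the $t_k$, and put
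\[
\nu_b=\#\{k: t_k\ge b\},\qquad \mu_b:=\nu_b+e-b\qquad(1\le b\le e).
\]

As $n$ varies, the simple modules are indexed by the set $\K$ of Kleshchev multipartitions $\lambda=(\lambda^{(1)},\ldots,\lambda^{(m)})$; see \cite{AM,Ariki01}. Two of them lie in the same block if and only if they have the same number $C_r(\lambda)$ of nodes of each residue $r$ \cite{LM}. The definitions, and the usual $q$-series notation, are recalled in Section~\ref{sec:prel}. The Weyl--Kac character formula leads to the following count.

\begin{theorem}[Ariki--Mathas \cite{AM}]\label{thm:AM}
We have
\begin{equation}\label{eq:AM}
\sum_{\lambda\in\K}z^{|\lambda|}=\frac{(z^e;z^e)_\infty(z^{m+e};z^{m+e})_\infty^{e-1}}{(z;z)_\infty^{e}}\prod_{1\le b<c\le e}(z^{\mu_b-\mu_c},z^{m+e-\mu_b+\mu_c};z^{m+e})_\infty .
\end{equation}
\end{theorem}

The partition-theoretic study of this theorem has concentrated on $e=2$. Let $0\le a\le m-1$, and take $t_1=\cdots=t_a=1$ and $t_{a+1}=\cdots=t_m=0$. By a theorem of Mathas \cite[Proposition~4.11]{Mathas}, conjugating each component identifies $\K$ with the set $\Lambda^{a,m}$ of $m$-tuples $\pi$ of strict partitions such that
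\[
\pi^{(k)}_1\le \ell(\pi^{(k+1)})+\delta_{k,a}\qquad(1\le k<m).
\]
Chern, Li, Stanton, Xue and Yee \cite{CLSXY} used this description to prove the case $e=2$ of \eqref{eq:AM} analytically. For $m=2$ they also separated the blocks. With $\omega=C_1-C_0$, their result is\footnote{In \cite{CLSXY} the set $\Lambda^{0,2}$ appears as $\Lambda^{2,2}$, with the opposite sign of $\omega$.}
\begin{equation}\label{eq:CLSXY}
\sum_{\substack{\pi\in\Lambda^{a,2}\\ \omega(\pi)=\omega}}z^{|\pi|}=
\begin{cases}
z^{\omega^2+\omega}\,\dfrac{(-z;z^2)_\infty+(-1)^\omega(z;z^2)_\infty}{2(z^2;z^2)_\infty}&\text{if $a=0$},\\[10pt]
z^{\omega^2}\,\dfrac{(-z^2;z^2)_\infty}{(z^2;z^2)_\infty}&\text{if $a=1$}.
\end{cases}
\end{equation}
Kanade and Lovejoy \cite{KL} reproved the case $e=2$ of \eqref{eq:AM} with Bailey pairs, which also gives a finite form without residues. Li, Seo, Stanton and Yee \cite{LSSY} generalized the double sums attached to \eqref{eq:CLSXY}, and Stanton, Xue and Yee \cite{SXY} studied the sets $\Lambda^{a,m}$ in connection with string functions. The work closest to ours is that of Chern \cite{Chern}. He refined \eqref{eq:CLSXY} by imposing the bound $\pi^{(2)}_1\le N$, and expressed the resulting polynomials through $q$-trinomial coefficients. The corresponding formula for $m=1$ is due to Berkovich and Uncu \cite{BU}.

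We remove both restrictions $e=2$ and $m\le2$, and we add a second statistic. For $N\ge0$ let
\[
\K_N:=\{\lambda\in\K:\ell(\lambda^{(m)})\le N\}.
\]
For $e=m=2$ this is the set considered by Chern. Let $x_1,\ldots,x_e,q,u$ be indeterminates, define $x_j$ for all $j\in\mathbb{Z}$ by $x_{j+e}=qx_j$, and put
\begin{equation}\label{eq:wt}
\wt_N(\lambda):=\prod_{k=1}^m\big(x_1x_2\cdots x_{N+t_k}\big)\prod_{r=0}^{e-1}\left(\frac{x_{N+r+1}}{x_{N+r}}\right)^{C_r(\lambda)} .
\end{equation}
The first product is only a normalization. The $e$ ratios in the second are algebraically independent, so $\wt_N(\lambda)$ records exactly the block of $\lambda$. Our generating function is
\begin{equation}\label{eq:F}
F_N:=\sum_{\lambda\in\K_N}\wt_N(\lambda)\prod_{j>N+t_1+\lambda^{(1)}_1}(1+ux_j).
\end{equation}
At $u=0$ it counts $\K_N$ block by block. For general $u$ it determines, in every block, the joint distribution of $\ell(\lambda^{(m)})$ and $\lambda^{(1)}_1$; see Remark~\ref{rem:two}.

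Let $\mathcal{M}_N$ be the set of $e\times m$ matrices $(n_{b,j})$ of nonnegative integers with all column sums equal to $N$. For such a matrix, set
\begin{equation}\label{eq:P}
P_{b,j}:=\sum_{c\le b}n_{c,j}-\sum_{c<b}n_{c,j+1}\qquad(1\le b\le e,\ 0\le j\le m),
\end{equation}
where the first sum is read as $N$ if $j=0$ and the second as $0$ if $j=m$. Set $P_{b,j}:=0$ for $j<0$. Let $\mathcal{R}$ be the set of partitions $\rho=(\rho_1,\ldots,\rho_e)$ with $\rho_b=\nu_b$ for $b\le t_1$ and $\rho_b-\nu_b\in\{0,1\}$ for $b>t_1$. Finally, $\mathcal{T}(\rho)$ is the set of semistandard tableaux of shape $\rho$ with entries in $\{1,\ldots,e\}$, and $s_\rho$ is the Schur polynomial.

\begin{theorem}\label{thm:main}
For all $e\ge2$, $m\ge1$, $N\ge0$ and every multicharge,
\begin{align}
F_N&=\sum_{(n_{b,j})\in\mathcal{M}_N}\ \prod_{b=1}^e\left((-uq^{P_{b,m}+1}x_b;q)_\infty\prod_{j=1}^m x_b^{n_{b,j}}q^{\binom{n_{b,j}}{2}}\qbinom{P_{b,j}}{n_{b,j}}_q\right)\notag\\
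&\qquad\qquad\times\sum_{\rho\in\mathcal{R}}u^{|\rho|-|\nu|}\sum_{T\in\mathcal{T}(\rho)}\ \prod_{(i,j)\in\rho}x_{T(i,j)}\,q^{P_{T(i,j),\,j-i}},\label{eq:pos}
\end{align}
and
\begin{align}
F_N&=(q;q)_N\sum_{\substack{n_1,\ldots,n_e\ge0\\ n_1+\cdots+n_e=N}}\frac{\prod_{b=1}^e x_b^{mn_b}q^{m\binom{n_b}{2}}(-uq^{n_b+1}x_b;q)_\infty}{\prod_{b,c=1}^e(q^{n_c-n_b+1}x_c/x_b;q)_{n_b}}\notag\\
&\qquad\qquad\times\sum_{\rho\in\mathcal{R}}u^{|\rho|-|\nu|}s_\rho(q^{n_1}x_1,\ldots,q^{n_e}x_e).\label{eq:alt}
\end{align}
\end{theorem}

At $u=0$ the infinite products disappear and only $\rho=\nu$ remains. For $e=2$ we then get a finite form of \eqref{eq:CLSXY} at every level.

\begin{corollary}\label{cor:e2}
Let $0\le a\le m-1$, and let $t_j=1$ for $j\le a$ and $t_j=0$ for $j>a$. For $N\ge0$ and $\omega\in\mathbb{Z}$,
\begin{equation}\label{eq:e2}
\sum_{\substack{\pi\in\Lambda^{a,m}\\ \pi^{(m)}_1\le N,\ \omega(\pi)=\omega}}z^{|\pi|}=\sum_{n_1,\ldots,n_m\ge0}\ \prod_{j=1}^m z^{\binom{2n_j-N-t_j+1}{2}}\qbinom{n_{j+1}+\delta_{j,a}}{n_j}_{z^2},
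\end{equation}
where $n_{m+1}=N$ and the sum is restricted by $n_1+\cdots+n_m=a\lceil N/2\rceil+(m-a)\lfloor N/2\rfloor+(-1)^N\omega$.
\end{corollary}

If the size is forgotten, the generating function factors.

\begin{corollary}\label{cor:count}
We have
\[
|\K_N|=\binom{m+e-1}{m}^{N}\prod_{1\le b<c\le e}\frac{\mu_b-\mu_c}{c-b},
\]
and
\begin{equation}\label{eq:first}
\sum_{\lambda\in\K_N}y^{\lambda^{(1)}_1}=\left(\sum_{c=0}^{e-1}\binom{m+e-2-c}{m-1}y^c\right)^{N}\sum_{\lambda\in\K_0}y^{\lambda^{(1)}_1}.
\end{equation}
\end{corollary}

The proof of Theorem~\ref{thm:main} needs neither an explicit description of $\K$ nor a character formula. We group Kleshchev multipartitions by their last node, and this yields a recurrence $F_N=HF_{N-1}$ with a $q$-difference operator $H$. The argument is modeled on the string property of Demazure crystals \cite{Kashiwara} and on Littelmann's proof of the character formula \cite{Littelmann}. The treatment of the factor containing $u$ follows the idea of the Pieri--Chevalley formula of Pittie and Ram \cite{PR}. Demazure crystals were applied to Kleshchev multipartitions by Ariki, Kreiman and Tsuchioka \cite{AKT}, and in the path model they were related to $q$-multinomial coefficients and Kostka--Foulkes polynomials in \cite{FMO,KMOU}.

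The operator $H$ is a form of Jing's Hall--Littlewood operator \cite{Jing}, so at $u=0$ the function $F_N$ turns out to be a parabolic Hall--Littlewood polynomial in the sense of \cite{SZ}. When moreover $\nu=\emptyset$, the right hand sides of \eqref{eq:pos} and \eqref{eq:alt} are known expressions for the modified Hall--Littlewood polynomial $Q'_{(m^N)}$; see \cite{HKKOTY,Kirillov} and \cite{Milne,BW}, respectively. In that case what we add is their equality with $F_N$.

The paper is laid out as follows. Section~\ref{sec:prel} contains the definitions and the results that we quote. In Section~\ref{sec:rec} we prove the recurrence and deduce \eqref{eq:alt}, and in Section~\ref{sec:pos} we prove \eqref{eq:pos}. Section~\ref{sec:special} derives the two corollaries and recovers \eqref{eq:AM} and \eqref{eq:CLSXY} as limits. Section~\ref{sec:concl} interprets the bound in terms of modules and states what remains open.

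\section{Preliminaries}\label{sec:prel}

\subsection{Partition definitions}

A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ has size $|\lambda|$ and $\ell(\lambda)$ nonzero parts. We identify a multipartition $\lambda=(\lambda^{(1)},\ldots,\lambda^{(m)})$ with its set of \emph{nodes} $(i,j,k)$, where $1\le j\le\lambda^{(k)}_i$. The \emph{residue} of $(i,j,k)$ is $j-i+t_k$ modulo $e$, and a node of residue $r$ is an \emph{$r$-node}. The node $(i',j',k')$ is \emph{below} $(i,j,k)$ if $k'>k$, or if $k'=k$ and $i'>i$. A node is \emph{addable} or \emph{removable} if adding or removing it leaves a multipartition.

Read the addable and removable $r$-nodes of $\lambda$ from top to bottom as letters $\sA$ and $\sR$. This word is the \emph{$r$-signature}. After adjacent pairs $\sR\sA$ are cancelled repeatedly, the surviving letters form a word $\sA\cdots\sA\sR\cdots\sR$. The operator $\tilde f_r$ adds the node of the last surviving $\sA$, and $\tilde e_r$ removes the node of the first surviving $\sR$, whenever these exist.

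The neighbors of an $r$-node have residues $r\pm1\not\equiv r$. Hence each of these operators changes one letter of the $r$-signature and nothing else, and the same nodes survive. The set of all multipartitions therefore splits into \emph{$r$-strings}
\[
\lambda[0],\ \lambda[1],\ \ldots,\ \lambda[d]\qquad(d\ge0),
\]
along which $\tilde f_r$ and $\tilde e_r$ move one step. Here the surviving word of $\lambda[0]$ is $\sA^d$, and $\lambda[i]$ is obtained from $\lambda[0]$ by adding the lowest $i$ surviving nodes. We call $\{\lambda[1],\ldots,\lambda[d]\}$ the \emph{tail} of the string.

\begin{definition}
A multipartition is \emph{Kleshchev} if it is obtained from the empty multipartition $\emptyset$ by a sequence of operators $\tilde f_r$.
\end{definition}

The Kleshchev multipartitions form the connected component of $\emptyset$ in the crystal graph of the Fock space. This is the only property of $\K$ that the proof of Theorem~\ref{thm:main} takes from the literature, and we use it in the following form.

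\begin{theorem}[\cite{JMMO,AM}]\label{thm:closed}
For every residue $r$, the set $\K$ is a union of $r$-strings.
\end{theorem}

\subsection{Notation}

We write $(A;q)_n:=\prod_{i=0}^{n-1}(1-Aq^i)$ for $0\le n\le\infty$, and $(A,B;q)_n:=(A;q)_n(B;q)_n$. Also $\binom n2:=n(n-1)/2$ for all $n\in\mathbb{Z}$, and
\[
\qbinom{P}{n}_q:=\frac{(q;q)_P}{(q;q)_n(q;q)_{P-n}}\quad\text{if $0\le n\le P$},
\]
with value $0$ otherwise. By the $q$-binomial theorem,
\begin{equation}\label{eq:subset}
\sum_{0\le i_1<\cdots<i_n<P}q^{i_1+\cdots+i_n}=q^{\binom n2}\qbinom{P}{n}_q\quad(P\ge0),\qquad (-u;q)_\infty=\sum_{n\ge0}\frac{u^nq^{\binom n2}}{(q;q)_n}.
\end{equation}
We work in $\mathbb{Q}(q,x_1,\ldots,x_e)[[u]]$ and abbreviate
\[
\phi_p:=\prod_{j>p}(1+ux_j).
\]
The complete symmetric polynomials $h_i$, with $h_i=0$ for $i<0$, satisfy
\begin{equation}\label{eq:lagrange}
\sum_{b=1}^d y_b^{\,i}\prod_{c\ne b}\frac{y_b}{y_b-y_c}=h_i(y_1,\ldots,y_d)\qquad(i\ge1-d).
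\end{equation}

The symmetric group $S_e$ permutes $x_1,\ldots,x_e$ and fixes $q$ and $u$. For $1\le b<e$, the transposition $\sigma_b=(b,b+1)$ thus exchanges $x_j$ and $x_{j+1}$ for all $j\equiv b\pmod e$. Define
\[
\Pi f:=\sum_{\sigma\in S_e}\sigma\Bigg(f\prod_{b<c}\frac{x_b}{x_b-x_c}\Bigg)=\frac{\sum_{\sigma\in S_e}\sgn(\sigma)\,\sigma\big(x_1^{e-1}x_2^{e-2}\cdots x_{e-1}f\big)}{\prod_{b<c}(x_b-x_c)} .
\]
Then $\Pi(x^\rho)=s_\rho$ for a partition $\rho$, and $\Pi$ commutes with multiplication by symmetric functions. In particular $\Pi$ fixes every symmetric function. The second expression for $\Pi$ shows that
\begin{equation}\label{eq:kill}
\Pi(x_{b+1}f)=0\qquad\text{if }\sigma_bf=f .
\end{equation}

\subsection{A lemma on a $q$-difference operator}

Define
\[
Hf:=\sum_{b=1}^e x_b^m\Bigg(\prod_{c\ne b}\frac{x_b}{x_b-x_c}\Bigg)f(x_1,\ldots,qx_b,\ldots,x_e).
\]
If $f$ is symmetric, then summing first over the permutations that fix $x_1$ gives
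\begin{equation}\label{eq:PiH}
\Pi\big(x_1^mf(x_2,\ldots,x_e,qx_1)\big)=Hf .
\end{equation}
The iterates of $H$ have a closed form; compare \cite{Milne} and \cite[Theorem~3.1]{BW}. We include the short proof.

\begin{lemma}\label{le:iterate}
For $m\ge0$ and $N\ge0$,
\[
H^Nf=(q;q)_N\sum_{\substack{n_1,\ldots,n_e\ge0\\ n_1+\cdots+n_e=N}}\frac{\prod_{b}x_b^{mn_b}q^{m\binom{n_b}{2}}}{\prod_{b,c}(q^{n_c-n_b+1}x_c/x_b;q)_{n_b}}\,f(q^{n_1}x_1,\ldots,q^{n_e}x_e).
\]
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Fix $n=(n_1,\ldots,n_e)$ with sum $N\ge1$, write $D_n$ for the denominator, and put $y_b=q^{n_b}x_b$. Let $\epsilon_c$ be the $c$-th unit vector. If $n_c>0$, then cancelling common factors gives
\[
\frac{D_n}{D_{n-\epsilon_c}}=\prod_{b=1}^e(1-y_c/x_b)\prod_{b\ne c}\frac{1-qy_b/y_c}{1-y_c/y_b}.
\]
By induction, the coefficient of $f(y_1,\ldots,y_e)$ in $H^{N-1}(Hf)$ is $(q;q)_{N-1}\prod_bx_b^{mn_b}q^{m\binom{n_b}2}$ times
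\[
\sum_{c:\,n_c>0}\frac{1}{D_{n-\epsilon_c}\prod_{b\ne c}(1-qy_b/y_c)}=\frac1{D_n}\sum_{c=1}^eA_c,\qquad A_c:=\frac{\prod_b(1-y_c/x_b)}{\prod_{b\ne c}(1-y_c/y_b)} .
\]
Here we used that $A_c=0$ when $n_c=0$. Setting $\xi=0$ in the partial fraction expansion
\[
\prod_b\frac{1-\xi/x_b}{1-\xi/y_b}=\prod_b\frac{y_b}{x_b}+\sum_c\frac{A_c}{1-\xi/y_c}
\]
shows that $\sum_cA_c=1-q^N$, which completes the induction.
\end{proof}

\subsection{LLT polynomials}

Let $\theta$ be a finite sequence of Young diagrams, each equipped with a nonnegative integer \emph{offset}. The cell $\alpha$ in row $i$ and column $j$ of a diagram with offset $o$ has \emph{content} $c(\alpha)=j-i+o$. A \emph{filling} $T$ of $\theta$ is a semistandard tableau on each diagram, with entries in $\{1,\ldots,e\}$, and $x^T:=\prod_\alpha x_{T(\alpha)}$. An \emph{inversion} of $T$ is a pair of cells $(\alpha,\beta)$ with $T(\alpha)>T(\beta)$ such that either
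\begin{enumerate}
\item[(i)] $c(\beta)=c(\alpha)$ and $\alpha$ lies in an earlier diagram than $\beta$, or
\item[(ii)] $c(\beta)=c(\alpha)+1$ and $\alpha$ lies in a later diagram than $\beta$.
\end{enumerate}
Let $\inv(T)$ be the number of inversions.

\begin{theorem}[{Lascoux--Leclerc--Thibon \cite{LLT}; see \cite[Theorem~3.3]{HHL}}]\label{thm:LLT}
The polynomial $G_\theta:=\sum_Tq^{-\inv(T)}x^T$ is symmetric in $x_1,\ldots,x_e$.
\end{theorem}

In \cite{HHL} contents carry the opposite sign and $q$ is inverted.

\section{Finite Kleshchev multipartitions}\label{sec:rec}

\subsection{The last node}

The \emph{last node} of a multipartition $\lambda\ne\emptyset$ is the rightmost node in the bottom row of its last nonempty component. It is convenient to put $\K_{-1}:=\{\emptyset\}$.

\begin{lemma}\label{le:last}
Let $N\ge0$.
\begin{enumerate}
\item[(i)] For every $r\not\equiv-N$, the set $\K_N$ is a union of $r$-strings.
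\item[(ii)] The set $\K_N\setminus\K_{N-1}$ is a disjoint union of tails of strings, each of some residue $r\not\equiv-N$.
\item[(iii)] Every member of $\K_N$ is obtained from a member of $\K_{N-1}$ by operators $\tilde f_r$ with $r\not\equiv-N$. In particular, $\K_N$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
A member of $\K$ lies in $\K_N$ exactly when it does not contain $(N+1,1,m)$. This node has residue $-N$, so (i) follows from Theorem~\ref{thm:closed}.

For a node $\gamma=(i,j,k)$ of residue $r$, let $\K(\gamma)$ be the set of Kleshchev multipartitions with last node $\gamma$. A multipartition with last node $\gamma$ has no removable node below $\gamma$, and its addable nodes below $\gamma$ are
\begin{equation}\label{eq:below}
(i+1,1,k)\qquad\text{and}\qquad(1,1,k')\quad(k<k'\le m).
\end{equation}
Suppose that $\lambda\in\K(\gamma)$. We claim that none of the nodes \eqref{eq:below} has residue $r$. Build $\lambda$ from $\emptyset$ by operators $\tilde f$, and let $\lambda^*$ be the first stage that contains $\gamma$. Since $\gamma\in\lambda^*\subseteq\lambda$, the last node of $\lambda^*$ is $\gamma$. As $\gamma$ has just been added by $\tilde f_r$, its letter $\sR$ survives in the $r$-signature of $\lambda^*$. Any letter following it would be an $\sA$ and would cancel it. This proves the claim.

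Thus $\gamma$ gives the final letter of the $r$-signature of $\lambda$. That letter is an $\sR$, so $\gamma$ is the lowest surviving node. In the $r$-string $\lambda[0],\ldots,\lambda[d]$ through $\lambda$, the node $\gamma$ is therefore the first to be added. Every member of the tail contains $\gamma$ and differs from $\lambda$ only above $\gamma$, so it has last node $\gamma$. It is Kleshchev by Theorem~\ref{thm:closed}. Hence $\K(\gamma)$ is a disjoint union of tails of $r$-strings.

For $N\ge1$, the set $\K_N\setminus\K_{N-1}$ is the disjoint union of the $\K(\gamma)$ with $\gamma=(N,j,m)$. For $N=0$, it is the disjoint union of the $\K(\gamma)$ with $\gamma=(i,j,k)$ and $k<m$. In both cases $(N+1,1,m)$ is among the nodes \eqref{eq:below}. By the claim, $r\not\equiv-N$ whenever $\K(\gamma)$ is nonempty. This proves (ii).

The first assertion of (iii) follows from (i) and (ii) by induction on the size. When one residue is forbidden, each row and each column can gain at most $e-1$ nodes. So $\K_N$ is finite by induction on $N$.
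\end{proof}

\subsection{Sums along strings}

For any multipartition $\lambda$, let
\[
W_N(\lambda):=\wt_N(\lambda)\,\phi_{N+t_1+\lambda^{(1)}_1}
\]
denote the summand of \eqref{eq:F}.

\begin{lemma}\label{le:string}
Let $r\not\equiv-N$, and let $1\le b<e$ satisfy $b\equiv N+r\pmod e$. For every $r$-string $\lambda[0],\ldots,\lambda[d]$, both
\[
\sum_{i=0}^dW_N(\lambda[i])\qquad\text{and}\qquad x_{b+1}^{-1}\sum_{i=1}^dW_N(\lambda[i])
\]
are invariant under $\sigma_b$.
\end{lemma}

\begin{proof}
Write $\wt_N(\lambda)$ as a monomial in $q,x_1,\ldots,x_e$. We first show that the exponent of $x_b$ minus that of $x_{b+1}$ is the number of addable $r$-nodes of $\lambda$ minus the number of removable ones. Fix a component $k$ and a multiple $L>\ell(\lambda^{(k)})$ of $e$, and let
\[
B=\{\lambda^{(k)}_i-i+1+N+t_k:\ 1\le i\le N+t_k+L\}\subset\{1-L,2-L,\ldots\}.
\]
The ratios in \eqref{eq:wt} telescope along each row. So this component contributes $\prod_{j\in B}x_j\big/\prod_{j=1-L}^0x_j$ to $\wt_N(\lambda)$, and the denominator is symmetric. Its addable $r$-nodes correspond to the $j\equiv b$ with $j\in B$ and $j+1\notin B$. Its removable $r$-nodes correspond to the $j\equiv b$ with $j\notin B$ and $j+1\in B$. Summing over $k$ gives the assertion.

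For $\lambda[0]$ the difference is $d$, and adding an $r$-node multiplies the weight by $x_{b+1}/x_b$. Hence
\[
\wt_N(\lambda[i])=g\,x_b^{d-i}x_{b+1}^{i}
\]
with a $\sigma_b$-invariant monomial $g$. Put $p=N+t_1+\lambda[0]^{(1)}_1$. The addable node in the first row of the first component of $\lambda[0]$ has residue $p-N$. Note that $\phi_j$ is $\sigma_b$-invariant whenever $j\not\equiv b$. For the rest of the proof, $h_i$ means $h_i(x_b,x_{b+1})$.

If $p\not\equiv b$, the first row of the first component is constant along the string. The two sums are then $g\phi_ph_d$ and $g\phi_ph_{d-1}$.

If $p\equiv b$, that addable node gives the first letter of the $r$-signature. It survives, so $d\ge1$, and it is added only at the last step of the string. We have $\phi_p=(1+uq^{s}x_{b+1})\phi_{p+1}$ with $s=(p-b)/e$. The two sums are therefore
\[
g\phi_{p+1}\big(h_d+uq^sx_bx_{b+1}h_{d-1}\big)\qquad\text{and}\qquad g\phi_{p+1}\big(h_{d-1}+uq^sx_bx_{b+1}h_{d-2}\big).
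\]
All four expressions are invariant under $\sigma_b$.
\end{proof}

\subsection{The recurrence and the proof of \eqref{eq:alt}}

\begin{theorem}\label{thm:rec}
We have $F_N=HF_{N-1}$ for $N\ge1$, and
\begin{equation}\label{eq:F0}
F_0=\prod_{b=1}^e(-uqx_b;q)_\infty\sum_{\rho\in\mathcal{R}}u^{|\rho|-|\nu|}s_\rho(x_1,\ldots,x_e).
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{le:last}(i) and~\ref{le:string}, $F_N$ is invariant under $\sigma_1,\ldots,\sigma_{e-1}$, so it is symmetric. By Lemmas~\ref{le:last}(ii) and~\ref{le:string} together with \eqref{eq:kill}, the operator $\Pi$ annihilates the sum of $W_N$ over $\K_N\setminus\K_{N-1}$. Therefore
\begin{equation}\label{eq:step}
F_N=\Pi F_N=\Pi\sum_{\lambda\in\K_{N-1}}W_N(\lambda)\qquad(N\ge0).
\end{equation}
For $N\ge1$, the term $W_N(\lambda)$ is $x_1^m$ times the image of $W_{N-1}(\lambda)$ under the shift $x_j\mapsto x_{j+1}$. So the last sum is $x_1^mF_{N-1}(x_2,\ldots,x_e,qx_1)$, and \eqref{eq:PiH} gives the recurrence.

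For $N=0$, we have $\wt_0(\emptyset)=x^\nu$, and $\phi_e=\prod_b(-uqx_b;q)_\infty$ is symmetric. Thus \eqref{eq:step} reads
\[
F_0=\Pi(x^\nu\phi_{t_1})=\phi_e\,\Pi\Bigg(x^\nu\prod_{b=t_1+1}^e(1+ux_b)\Bigg).
\]
Expand the product. If a resulting exponent $\rho$ is not a partition, then $\rho_{b+1}=\rho_b+1$ for some $b$, and $\Pi(x^\rho)=0$ by \eqref{eq:kill}. The other terms give \eqref{eq:F0}.
\end{proof}

Applying Lemma~\ref{le:iterate} to $F_N=H^NF_0$ proves \eqref{eq:alt}.

\begin{remark}\label{rem:two}
Let $M\ge0$, and divide \eqref{eq:F} by $\phi_{N+t_1+M}$. A term with $\lambda^{(1)}_1\le M$ becomes a polynomial in $u$ with constant term $\wt_N(\lambda)$. Any other term becomes a rational function of $u$ that vanishes at infinity. Hence
\[
\sum_{\substack{\lambda\in\K\\ \ell(\lambda^{(m)})\le N,\ \lambda^{(1)}_1\le M}}\wt_N(\lambda)=[u^0]\,\frac{F_N}{\phi_{N+t_1+M}},
\]
where the rational function on the right is expanded at $u=\infty$. So Theorem~\ref{thm:main} also evaluates this doubly bounded generating function.
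\end{remark}

\section{The positive multisum}\label{sec:pos}

We prove \eqref{eq:pos} by showing that $H$ adds one row to an LLT polynomial. Related identifications of generalized Hall--Littlewood polynomials with LLT polynomials are due to Grojnowski and Haiman \cite{GH}.

\subsection{A key lemma}

Let $\theta$ be a sequence of diagrams all of whose contents are at most $m$, and let $\kappa$ be the number of its cells of nonnegative content. For $p\ge m$, let $\theta^{[p]}$ be obtained by placing in front of $\theta$ a single row with contents $1,\ldots,p$. A filling of $\theta^{[p]}$ is a pair $(w,T)$, where $w=(w_1\le\cdots\le w_p)$ and $T$ is a filling of $\theta$. With the conventions $w_0=1$ and $w_{p+1}=e$, put
\[
\langle w,T\rangle:=\#\{\alpha\in\theta:\ c(\alpha)\ge0,\ w_{c(\alpha)}\le T(\alpha)\le w_{c(\alpha)+1}\}.
\]
A cell $\alpha\in\theta$ of negative content forms no inversion with the new row. A cell of content $j\ge0$ forms one if $w_j>T(\alpha)$ or $T(\alpha)>w_{j+1}$, and none otherwise. Hence
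\begin{equation}\label{eq:inv}
\kappa-\inv(w,T)=\langle w,T\rangle-\inv(T).
\end{equation}

\begin{lemma}\label{le:row}
If all contents of $\theta$ are at most $m$, then $HG_\theta=q^\kappa G_{\theta^{[m]}}$.
\end{lemma}

\begin{proof}
The number $\langle w,T\rangle$ depends on $w$ only through $w_1,\ldots,w_{m+1}$. For $1\le b\le e$, put
\[
U_b:=\sum_{w_1\le\cdots\le w_m\le w_{m+1}=b}x_{w_1}\cdots x_{w_m}\sum_Tq^{\langle w,T\rangle-\inv(T)}x^T .
\]
By \eqref{eq:inv}, we have $q^\kappa G_{\theta^{[m]}}=U_e$, and for $p>m$,
\[
q^\kappa G_{\theta^{[p]}}=\sum_{b=1}^eU_b\,x_b\,h_{p-m-1}(x_b,\ldots,x_e).
\]
In view of \eqref{eq:lagrange}, this can be written as
\begin{equation}\label{eq:exp}
q^\kappa G_{\theta^{[p]}}=\sum_{c=1}^ex_c^{\,p-m}V_c,\qquad V_c:=\sum_{b=1}^cU_b\,\frac{x_b}{x_c}\prod_{\substack{b\le i\le e\\ i\ne c}}\frac{x_c}{x_c-x_i}.
\end{equation}
Formula \eqref{eq:exp} holds for $p=m$ as well. Indeed, the coefficient of $U_b$ on its right hand side is then $1$ for $b=e$, and is $x_bh_{-1}(x_b,\ldots,x_e)=0$ for $b<e$.

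The $V_c$ do not depend on $p$. Since the Vandermonde matrix is invertible, they are uniquely determined by the identities \eqref{eq:exp} for $p\ge m$. The left hand sides are symmetric by Theorem~\ref{thm:LLT}. It follows that $V_c$ is obtained from $V_1$ by exchanging $x_1$ and $x_c$.

It remains to compute $V_1$. In $U_1$ all of $w_0,\ldots,w_{m+1}$ equal $1$. An entry $1$ of $T$ lies in the first row of its diagram, so it has nonnegative content. Thus $\langle w,T\rangle$ is the number of entries of $T$ equal to $1$, and
\[
V_1=x_1^m\,G_\theta(qx_1,x_2,\ldots,x_e)\prod_{i=2}^e\frac{x_1}{x_1-x_i}.
\]
As $G_\theta$ is symmetric, $V_1+\cdots+V_e=HG_\theta$. Now take $p=m$ in \eqref{eq:exp}.
\end{proof}

The contents of $\theta^{[m]}$ are again at most $m$, so the lemma can be iterated.

\begin{lemma}\label{le:rows}
If all contents of $\theta$ are at most $m$, then
\[
H^NG_\theta=\sum_{(n_{b,j})\in\mathcal{M}_N}\ \prod_{b=1}^e\prod_{j=1}^m\left(x_b^{n_{b,j}}q^{\binom{n_{b,j}}2}\qbinom{P_{b,j}}{n_{b,j}}_q\right)\sum_Tq^{-\inv(T)}\prod_{\alpha\in\theta}x_{T(\alpha)}\,q^{P_{T(\alpha),c(\alpha)}} .
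\]
\end{lemma}

\begin{proof}
Applying Lemma~\ref{le:row} and \eqref{eq:inv} a total of $N$ times gives
\[
H^NG_\theta=\sum_{w^1,\ldots,w^N}\sum_Tx^{w^1}\cdots x^{w^N}x^T\,q^{\sum_{i<i'}\langle w^i,w^{i'}\rangle+\sum_i\langle w^i,T\rangle-\inv(T)} .
\]
Here the $w^i$ are weakly increasing words of length $m$, extended by $w^i_0=1$ and $w^i_{m+1}=e$, and
\[
\langle w^i,w^{i'}\rangle=\#\{1\le j\le m:\ w^i_j\le w^{i'}_j\le w^i_{j+1}\}.
\]
Group the terms according to the matrix $n_{b,j}=\#\{i:w^i_j=b\}$. For $0\le j\le m$, the set
\[
I_{b,j}:=\{i:\ w^i_j\le b\le w^i_{j+1}\}
\]
has $P_{b,j}$ elements by \eqref{eq:P}. So $\sum_i\langle w^i,T\rangle=\sum_\alpha P_{T(\alpha),c(\alpha)}$.

It remains to sum $q^{\sum_{i<i'}\langle w^i,w^{i'}\rangle}$ over the tuples of words with a given matrix. We fill the positions in the order $j=m,m-1,\ldots,1$, and in each position we place the letters in the order $b=e,e-1,\ldots,1$. The words that may receive $b$ in position $j$ are those with $w^i_{j+1}\ge b$ whose position $j$ is still empty. They are exactly the words indexed by $I_{b,j}$, and we must choose $n_{b,j}$ of them. A chosen index $i'$ contributes $\#\{i\in I_{b,j}:i<i'\}$ to the exponent of $q$. By \eqref{eq:subset}, this step gives the factor
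\[
q^{\binom{n_{b,j}}2}\qbinom{P_{b,j}}{n_{b,j}}_q,
\]
whatever the earlier choices were. If no tuple has the given matrix, the factor at the first impossible step is zero.
\end{proof}

\subsection{Proof of \eqref{eq:pos}}

For $\rho\in\mathcal{R}$ and $l\ge0$, let $\theta(\rho,l)$ consist of the diagram $\rho$ with offset $0$, followed by $l$ single cells of content $m$. Since $t_m=0$, we have $\rho_1\le\nu_1+1\le m$, so the contents in $\rho$ are at most $m-1$. Hence Lemma~\ref{le:rows} applies. Moreover, no inversion involves a cell of $\rho$. The inversions of a filling are just the ordinary inversions of the word $g\in\{1,\ldots,e\}^l$ written in the single cells.

By MacMahon's inversion formula, the sum of $q^{\binom l2-\inv(g)}$ over the words with $l_b$ letters $b$ is $(q;q)_l\prod_bq^{\binom{l_b}2}/(q;q)_{l_b}$. Together with \eqref{eq:subset}, this gives
\begin{equation}\label{eq:words}
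\sum_{l\ge0}\frac{u^lq^{\binom{l+1}2}}{(q;q)_l}\sum_{g\in\{1,\ldots,e\}^l}q^{-\inv(g)}y_{g_1}\cdots y_{g_l}=\prod_{b=1}^e(-uqy_b;q)_\infty .
\end{equation}
Taking $y_b=x_b$, we may rewrite \eqref{eq:F0} as
\[
F_0=\sum_{\rho\in\mathcal{R}}u^{|\rho|-|\nu|}\sum_{l\ge0}\frac{u^lq^{\binom{l+1}2}}{(q;q)_l}\,G_{\theta(\rho,l)} .
\]
Now apply $H^N$ to both sides. The left hand side becomes $F_N$ by Theorem~\ref{thm:rec}. On the right hand side we use Lemma~\ref{le:rows}, and then sum over $l$ and $g$ by \eqref{eq:words} with $y_b=q^{P_{b,m}}x_b$. The result is \eqref{eq:pos}, and Theorem~\ref{thm:main} is proved. \qed

\section{Special and limiting cases}\label{sec:special}

\subsection{Proof of Corollary~\ref{cor:e2}}

Here $e=2$ and $\nu=(a)$. Write $n_j=n_{2,j}$, $n_0=0$ and $n_{m+1}=N$. Then $P_{1,j}=N-n_j$ and $P_{2,j}=n_{j+1}$. A tableau of shape $\nu$ is determined by its number $i$ of ones, so at $u=0$ formula \eqref{eq:pos} reads
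\[
F_N=\sum_{i=0}^a\sum_{n_1,\ldots,n_m\ge0}x_1^ix_2^{a-i}q^{\sum_{j=1}^i(N-n_{j-1})+\sum_{j=i+1}^an_j}\prod_{j=1}^mx_1^{N-n_j}x_2^{n_j}q^{\binom{N-n_j}2+\binom{n_j}2}\qbinom{n_{j+1}}{n_j}_q .
\]
We claim that this equals
\begin{equation}\label{eq:e2x}
\sum_{n_1,\ldots,n_m\ge0}\ \prod_{j=1}^mx_1^{N+t_j-n_j}x_2^{n_j}q^{\binom{N+t_j-n_j}2+\binom{n_j}2}\qbinom{n_{j+1}+\delta_{j,a}}{n_j}_q .
\end{equation}
For $a=0$ there is nothing to prove. Otherwise apply
\[
\qbinom{n_{j+1}+1}{n_j}_q=q^{n_j}\qbinom{n_{j+1}}{n_j}_q+\qbinom{n_{j+1}}{n_j-1}_q
\]
to \eqref{eq:e2x} with $j=a$. The first term gives the summand $i=a$. In the second we replace $n_a$ by $n_a+1$, which moves the shift to $j=a-1$. Continuing in this way produces the summands $i=a-1,\ldots,1$, and what is left is the summand $i=0$.

Finally, put $x_1=1$, $x_2=yz$ and $q=z^2$. Then
\[
\wt_N(\lambda)=z^{|\lambda|+\sum_j\binom{N+t_j}2}\,y^{\sum_j\lfloor(N+t_j)/2\rfloor+(-1)^N\omega(\lambda)} .
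\]
Since $n+2\binom{A-n}2+2\binom n2-\binom A2=\binom{2n-A+1}2$, comparing powers of $y$ in \eqref{eq:e2x} gives \eqref{eq:e2}. \qed

\begin{remark}
Take $m=2$ in \eqref{eq:e2}, put $n=n_2-n_1+a$, and let $N\to\infty$ through even values. The right hand side tends to
\[
\frac{z^{\omega^2+(1-a)\omega}}{(z^2;z^2)_\infty}\sum_{\substack{n\ge0\\ n\equiv\omega+a\bmod2}}\frac{z^{n^2-an}}{(z^2;z^2)_n}.
\]
By the second identity in \eqref{eq:subset}, this is \eqref{eq:CLSXY}.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:count}}

Replacing $x_b$ by $qx_b$ divides $\phi_0$ by $1+ux_b$. So the rational functions $E_N:=F_N/\phi_0$ satisfy
\[
E_N=\sum_{b=1}^e\frac{x_b^m}{1+ux_b}\Bigg(\prod_{c\ne b}\frac{x_b}{x_b-x_c}\Bigg)E_{N-1}(x_1,\ldots,qx_b,\ldots,x_e).
\]
By \eqref{eq:F} they are regular at $q=1$. At that point \eqref{eq:lagrange} gives
\[
\frac{E_N}{E_{N-1}}=\sum_{i\ge0}(-u)^ih_{m+i}(x_1,\ldots,x_e)=\sum_{1\le w_1\le\cdots\le w_m\le e}\frac{x_{w_1}\cdots x_{w_m}}{\prod_{c=1}^{w_1}(1+ux_c)} .
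\]
Now set $x_1=\cdots=x_e=1$ and $1+u=1/y$, so that $E_N=y^{N+t_1}\sum_{\lambda\in\K_N}y^{\lambda^{(1)}_1}$. There are $\binom{m+e-2-c}{m-1}$ words with $w_1=c+1$, and \eqref{eq:first} follows. The formula for $|\K_N|$ is the case $y=1$, since $|\K_0|=s_\nu(1,\ldots,1)$ by \eqref{eq:F0}. \qed

\subsection{Theorem~\ref{thm:AM} as a limit}

Let $u=0$, and choose positive reals $x_1,\ldots,x_e,q$ with $x_{j+1}<x_j$ for all $j\in\mathbb{Z}$. In \eqref{eq:alt} put $N=eL$ and $n_b=L+l_b$, and divide by $\wt_N(\emptyset)$. The summand becomes
\[
\frac{\prod_{b,c}(q^{L+l_c+1}x_c/x_b;q)_\infty}{(q^{eL+1};q)_\infty}\cdot\frac{(q;q)_\infty\prod_bx_b^{ml_b-\nu_b}q^{m\binom{l_b}2}}{\prod_{b,c}(q^{l_c-l_b+1}x_c/x_b;q)_\infty}\,s_\nu(q^{l_1}x_1,\ldots,q^{l_e}x_e),
\]
where $l_b\ge-L$ and $\sum_bl_b=0$. The first fraction lies between $0$ and $1/(q;q)_\infty$, and it tends to $1$ as $L\to\infty$. Put
\[
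D(x;q):=(q;q)_\infty^{e-1}\prod_{b<c}(x_c/x_b,qx_b/x_c;q)_\infty .
\]
Applying $(q^n\xi,q^{1-n}/\xi;q)_\infty=(-\xi)^{-n}q^{-\binom n2}(\xi,q/\xi;q)_\infty$ to each pair $b<c$, we find that
\[
\frac{(q;q)_\infty}{\prod_{b,c}(q^{l_c-l_b+1}x_c/x_b;q)_\infty}=\frac1{D(x;q)}\prod_bx_b^{el_b-e+b}q^{e\binom{l_b}2}\prod_{b<c}(q^{l_b}x_b-q^{l_c}x_c).
\]
Dominated convergence now gives the Weyl--Kac formula
\begin{equation}\label{eq:WK}
\sum_{\lambda\in\K}\prod_{r=0}^{e-1}\left(\frac{x_{r+1}}{x_r}\right)^{C_r(\lambda)}=\frac{A_{m,\nu}(x;q)}{D(x;q)},
\end{equation}
where
\[
A_{m,\nu}(x;q):=\sum_{\sigma\in S_e}\sgn(\sigma)\sum_{l_1+\cdots+l_e=0}\ \prod_{b=1}^eq^{(m+e)\binom{l_b}2+\mu_{\sigma(b)}l_b}\,x_b^{(m+e)l_b+\mu_{\sigma(b)}-\mu_b}.
\]
For $m=0$ we have $H1=1$ by \eqref{eq:lagrange}, so the same limit in Lemma~\ref{le:iterate} shows that $A_{0,\emptyset}=D$. Matching the term $(\sigma,l)$ with the term $(\sigma^{-1},l')$, where $l'_{\sigma(b)}=-l_b$, we obtain
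\[
A_{m,\nu}(z,z^2,\ldots,z^e;z^e)=A_{0,\emptyset}(z^{-\mu_1},\ldots,z^{-\mu_e};z^{m+e})=D(z^{-\mu_1},\ldots,z^{-\mu_e};z^{m+e}).
\]
Since $D(z,\ldots,z^e;z^e)=(z;z)_\infty^e/(z^e;z^e)_\infty$, the case $x_b=z^b$, $q=z^e$ of \eqref{eq:WK} is \eqref{eq:AM}.

\section{Concluding Remarks}\label{sec:concl}

The condition $\lambda\in\K_N$ can be read off from the simple module $D^\lambda$. It holds if and only if some sequence of simultaneous eigenvalues of the Jucys--Murphy elements on $D^\lambda$ avoids $1,v^{-1},\ldots,v^{-N}$ as a subsequence. Indeed, every eigenvalue sequence is given by the residues of a standard $\lambda$-tableau \cite{JM}. If $\ell(\lambda^{(m)})>N$, then the first column of $\lambda^{(m)}$ supplies the subsequence. Conversely, by Lemma~\ref{le:last}(iii), any $\lambda\in\K_N$ is reached from $\emptyset$ along a residue word $\mathbf{r}_0\mathbf{r}_1\cdots\mathbf{r}_N$ in which $\mathbf{r}_j$ avoids the letter $-j$. Such a word has no subsequence $0,-1,\ldots,-N$. It gives an eigenvalue sequence of $D^\lambda$, because $D^{\tilde e_r\lambda}$ is the socle of the $r$-restriction of $D^\lambda$ \cite{Ariki06}.

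Theorem~\ref{thm:main} treats the two outer statistics $\ell(\lambda^{(m)})$ and $\lambda^{(1)}_1$. For $e\ge3$ we have no formula that records the first row of every component, and the obvious extension of \eqref{eq:first} is false. For $t_1=\cdots=t_m=0$ it would read
\[
\sum_{\lambda\in\K_N}\prod_{k=1}^my_k^{\lambda^{(k)}_1}=\Bigg(\sum_{0\le c_1\le\cdots\le c_m\le e-1}y_1^{c_1}\cdots y_m^{c_m}\Bigg)^N .
\]
This holds for $e=2$ by Mathas' description. For $e=3$ and $m=N=2$ it predicts four bipartitions with $\lambda^{(2)}_1=1$. However, the five bipartitions $\big((1^i),(1^j)\big)$ with $j\in\{1,2\}$ and $0\le i\le j$ are all Kleshchev. Finding the true joint distribution remains open.

\end{document}
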